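# A short proof of Fourier's law for the closure equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bricmont and Kupiainen on the closure equations for an anharmonic crystal between two heat baths, in dimension at least three. The equations have a unique solution near equilibrium. Its heat current obeys Fourier's law with conductivity proportional to $(\lambda T)^{-2}$, and its inverse temperature is linear to leading order.

## 1. Introduction

When the faces of a slab are held at different temperatures, the stationary heat flux is expected to obey Fourier's law,

$$\mathcal J(x)=-\kappa(T(x))\,\nabla T(x).\tag{1.1}$$

Deriving (1.1) for a Hamiltonian lattice of oscillators is an open problem (see the reviews [4, 5, 7]). The law fails for the harmonic crystal [6]. For the Boltzmann equation of a gas in a slab it was established in [9].

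Bricmont and Kupiainen truncated the equations for the stationary correlations of a pinned anharmonic crystal, and proved (1.1) for the resulting closure equations. The result is stated in the letter [1]. The only earlier proof we know of is in their long paper [2].

We keep their plan. The solution is a local equilibrium plus a correction, and Hölder norms are used in the momenta. The linearized collision operator is a multiplier plus a compact operator, two conservation laws determine the profiles, and a fixed point argument concludes. Three things shorten the proof.

1. We label correlations by the position of the interaction vertex. The usual symmetrization of kinetic theory then cancels the resonant denominator exactly, even without translation invariance. No singular kernel has to be differentiated in the slow momentum.
2. One estimate, based on Poisson's formula, covers delta functions and principal values, and linear and nonlinear terms. With it, one compactness argument inverts the linear operator at all slow momenta.
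3. We use a norm in which a source carried by a bath plane is negligible. The baths then enter the linear problem through four numbers, and no boundary layer has to be constructed.

Sections 2 and 3 contain the equations and the result. Section 4 gives the estimates, Section 5 the cancellations and Section 6 the linear theory. The theorem is proved in Section 7. Only textbook analysis is used without proof.

## 2. The closure equations

As in [2], the slab is doubled to the cylinder $\mathbb Z_{2N}\times\mathbb Z^{d-1}$. The Hamiltonian is $\frac12\sum p_y^2+\frac12(q,\omega^2q)+\frac\lambda4\sum q_y^4$, with

$$\omega(k)=m^2+2\sum_{j=1}^d(1-\cos k_j),\qquad d\ge3,\quad m^2>2d.$$

We write $x$ for the first coordinate of a site $y$. The baths sit on the planes $x_1=0$ and $x_2=N$. Their friction and noise are the multiplication operators

$$\Gamma=\gamma(\delta_0+\delta_N),\qquad \mathsf C=2\gamma(T_1\delta_0+T_2\delta_N),\qquad \gamma=N^{-1+\alpha},\quad 0<\alpha<1.$$

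The unknowns are the symmetric kernels $Q=\langle qq\rangle$, $P=\langle pp\rangle$ and the antisymmetric kernel $J=\langle qp\rangle$. All kernels are invariant under transverse translations, and we represent them as

$$f(y,y')=\int e^{ik(y-y')}f(x',k)\,dk,\qquad f(x,k)=\sum_{n\in\mathbb Z_{2N}}e^{ip_nx}\hat f_n(k),\qquad p_n=\frac{\pi n}N .$$

Here $x'$ is the first coordinate of $y'$, and $k=(\mathrm k,\mathbf k)\in\frac\pi N\mathbb Z_{2N}\times\mathbb T^{d-1}$. Every momentum integral has total mass one.

A function of $(p,k)$ placed before a kernel multiplies $\hat f_n(k)$, with $p=p_n$. Thus $\nabla f(x)=f(x+1)-f(x)$ is the multiplier $e^{ip}-1$. Transposition is the substitution $k\to p-k$. We put

$$\omega=\omega(k),\quad\omega'=\omega(p-k),\quad\bar\omega=\tfrac12(\omega+\omega'),\quad v=2e^{-ip/2}\sin(\mathrm k-\tfrac p2),\quad g=\tfrac98\lambda^2.$$

Then $v$ is smooth and periodic, $v^T=-v$, and $i(\omega-\omega')=v\nabla$.

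Let $W_s=Q+is\omega^{-1}J$ for $s=\pm1$, and define

$$\hat M^s_n(k)=\sum_{s_1,s_2,s_3=\pm1}\int\frac{s_3\omega_3\,(V_3-V_4)}{\Omega+i0}\,dk_1dk_2.\tag{2.1}$$

Here $k_3=k-k_1-k_2$, $k_4=p_n-k$, $s_4=s$, $\omega_i=\omega(k_i)$, and

$$\Omega=\sum_{i=1}^4s_i\omega_i,\qquad V_i=\frac{\omega_i^{-2}}{2N}\sum_xe^{-ip_nx}\prod_{j\ne i}W_{s_j}(x,k_j).$$

Put $M_1=M^++M^-$ and $M_2=i\omega'(M^+-M^-)$. In our variables, the nonlinear term of [1] and of [2, (4.9)] is

$$\mathcal N=g\begin{pmatrix}0&M_1^T\\M_1&M_2+M_2^T\end{pmatrix}.$$

The closure equation [2, (4.10)] reads, in components,

$$P=\omega^2Q-\Gamma J-gM_1,\qquad(\omega^2-\omega'^2)J=g(M_2+M_2^T)+\mathsf C-\Gamma P-P\Gamma.\tag{2.2}$$

We use the symmetric part of the first equation as the definition of $P$. We allow complex $Q$ and $J$, and combine them into the single arbitrary kernel $f=\bar\omega Q+iJ$. Then

$$W_s=W_s[f]=\frac{f+f^T}{2\bar\omega}+s\,\frac{f-f^T}{2\omega}.$$

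What remains of (2.2) is the symmetric and the antisymmetric part of

$$\mathcal E:=v\nabla f+g\,\mathcal C(W)+\mathcal B=0,\tag{2.3}$$

where

$$\mathcal C=\frac{M_2+M_2^T}{2\bar\omega}-\frac i2(M_1-M_1^T),\qquad\mathcal B=\frac{\mathsf C-\Gamma P-P\Gamma}{2\bar\omega}-\frac i2(\Gamma J+J\Gamma).$$

With $\psi=(\bar\omega,1)$, the temperature and the currents of heat and of phonon number are

$$T(x)=P(y,y)=\int P(x,k)\,dk,\qquad(\mathcal J,\mathcal J')=-\int\psi vf\,dk.$$

## 3. Local equilibrium and the main result

For $u=(\beta,\mu)$ let

$$Q_u=\frac1{\omega(\beta\omega+\mu)},\qquad f_u=\frac1{\beta\bar\omega+\mu}.$$

The $Q_u$ are the states $Q_{T,A}$ of [1], with $T=1/\beta$ and $A=-\mu/\beta$. The baths correspond to $u^{(i)}=(\beta_i,0)$, where $\beta_i=1/T_i$.

Call $\phi(u;p,k)$ *admissible* if it is smooth and periodic in $(p,k)$ and analytic in $u$ near $u^{(1)}$, uniformly in $N$. Given a profile $u(x)$, let $[\phi]$ be the kernel with coefficients

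$$\widehat{[\phi]}_n(k)=\frac1{2N}\sum_xe^{-ip_nx}\phi(u(x);p_n,k).$$

We look for solutions of the form

$$f=[f_u]+\frac w{gN},\qquad\int|v|^2\psi\,w\,dk=0,\tag{3.1}$$

and we write $U=N\nabla u$. The second condition fixes the splitting. Since $[f_u]$ is symmetric, the rescaled currents are

$$j:=gN(\mathcal J,\mathcal J')=-\int\psi vw\,dk.$$

Fix $0<\theta\le\frac1{20}$ and $0<\epsilon<\min(\theta/6,1-\alpha)$. Let $X=C^\theta(\mathbb T^{d-1})$. For a function of $k$, put $|h|=\sup_{\mathrm k}\|h(\mathrm k,\cdot)\|_X$. Let $\langle n\rangle=1+\operatorname{dist}(n,2N\mathbb Z)$ and $\tau=|T_2-T_1|$.

**Theorem.** *Given $T_1>0$, there are $\lambda_0,\tau_0,r,c>0$ such that the following holds for $0<\lambda\le\lambda_0$, $\tau\le\tau_0$ and $N\ge N_0(\lambda)$. Put $\rho(x)=N^{-c}/|\sin(\pi x/N)|$. The implied constants do not depend on $\lambda,\tau,N,x$.*

*(a) The closure equations have exactly one solution of the form (3.1) with*

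$$|u(0)-u^{(1)}|+\sup_n\,\langle n\rangle^{1-\epsilon}\big(|\hat U_n|+|\hat w_n|\big)\le r.\tag{3.2}$$

*For this solution $u,Q,J,P$ are real, and the left side of (3.2) is $O(\tau)$.*

*(b) For $0<x<N$,*

$$(\mathcal J,\mathcal J')(x)=g^{-1}D_\lambda(u(x))\,\nabla u(x)+O\big(\tau\rho(x)/N\big).$$

*The matrix $D_\lambda(u)$ is analytic in $u$ and independent of $N$ and $T_2$. It equals $D_0+O(\lambda^2+|\mu|)$, where $D_0$ is positive definite and depends only on $d$ and $m$.*

*(c) The heat current is constant on $0<x\le N$. With $\kappa_0=\frac89(D_0)_{11}$ and $0<x<N$,*

$$\mathcal J=-\frac{\kappa_0}{\lambda^2T(x)^2}\Big[\nabla T(x)+O\Big(\frac\tau N\big(\lambda^2+\rho(x)\big)\Big)\Big],\tag{3.3}$$

$$\frac1{T(x)}=\beta_1+\frac xN(\beta_2-\beta_1)+O\Big(\tau\lambda^2\frac xN+\tau N^{-c}\Big).\tag{3.4}$$

**Remarks.** The other half of the cylinder is treated in the same way. Uniqueness is local, as in the fixed point argument of [2], although our norm is different.

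The correction $O(\lambda^2\tau/N)$ quoted in [1] appears in (3.3) as a correction to $\nabla T$, that is, as a relative error $O(\lambda^2)$. This is the reading that agrees with the profile error (3.4), also quoted there. Part (b) includes all orders in $\lambda$, and its error is $o(1/N)$ in the bulk.

Below, $C$ is independent of $\lambda$ and $N$, while $C_\lambda$ may depend on $\lambda$. The exponent $c>0$ may decrease from line to line. Since $N\ge N_0(\lambda)$, this lets us write $N^{-c}$ for $C_\lambda N^{-c}$.

## 4. Estimates on the collision term

Let $\omega_\perp(\mathbf k)=-2\sum_j\cos k_j$, the sum running over the transverse components. Put $\theta_1=\frac32\theta$ and $\theta_2=\frac74\theta$.

**Proposition 4.1.** *For $\operatorname{Im}E>0$, signs $s_i$ and $\mathbf k_3=\mathbf k-\mathbf k_1-\mathbf k_2$, let*

$$I(E,\mathbf k)=\int\frac{A_1(\mathbf k_1)A_2(\mathbf k_2)A_3(\mathbf k_3)}{E+\sum_{i=1}^3s_i\omega_\perp(\mathbf k_i)}\,d\mathbf k_1d\mathbf k_2.$$

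*Then $\|I\|_{C^{\theta_1}}\le C\prod\|A_i\|_X$, jointly in $(E,\mathbf k)$. In particular, $I$ extends to real $E$.*

**Proof.** We first show that

$$\|I\|_{C^{\theta_1}}\le C\|A_1\|_\infty\|A_2\otimes A_3\|_{C^{\theta_2}}.\tag{4.1}$$

Normalize both norms on the right to one. As in [3], put $\mathbf K=\mathbf k-\mathbf k_1$ and substitute $\mathbf k_2=\mathbf K/2+\mathbf t$, adding $\pi/2$ to each component if $s_2\ne s_3$. The denominator becomes

$$E+s_1\omega_\perp(\mathbf k_1)-\sum_ja_j\cos t_j,\qquad a_j=\pm4\cos(K_j/2)\ \text{ or }\ \pm4\sin(K_j/2).$$

Write it as $z-a\cos t$, with $a=a_1$ and $t=t_1$, and let $F(t)=A_2A_3$. Poisson's formula gives

$$\int\frac{F(t)\,dt}{z-a\cos t}=\frac{\sum_l\hat F_l\,q^{|l|}}{\sqrt{z^2-a^2}},\qquad q=\frac a{z+\sqrt{z^2-a^2}},\quad|q|<1.\tag{4.2}$$

By Privalov's theorem [11], for $0<b<1$ the numerator is a $C^b$ function of $q$ on the closed unit disc, with norm at most $C_b\|F\|_{C^b}$.

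Let $\varrho=\min_\pm|z\pm a|$. Then $|z^2-a^2|\ge|a|\varrho$, and the gradients of $q$ and $\log(z^2-a^2)$ in $(z,a)$ are $O(1/\varrho)$. Hence (4.2) is $O(H)$, where

$$H=|a|^{-1/2}\big(1+\varrho^{-1/2-\theta_1}\big).$$

If $(E,\mathbf k)$ moves by $h\le1$, then (4.2) changes by $O(h^{\theta_1}(H+H'))$, where $H'$ is the new value of $H$. Indeed, $F$ changes by $O(h^{\theta_1})$ in $C^{\theta_2-\theta_1}$, and $(z,a)$ changes by $O(h)$. For the latter change we use the gradient bounds if $h/\varrho$ is small, and otherwise bound the two values separately.

It remains to integrate $H$. Let $\kappa$ be the second component of $\mathbf k_1$; this is where $d\ge3$ is used. We have

$$\operatorname{Re}z\pm a=E'-2s_1\cos\kappa-a_2\cos t_2,$$

with $E'$ independent of $\kappa$ and $t_2$. Substitute $s=\cos t_2$ and use

$$\int_{\mathbb R}|s-s'|^{-1/2-\theta_1}|s\mp1|^{-1/2}ds=C|s'\mp1|^{-\theta_1}.$$

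The $t_2$ integral of $\varrho^{-1/2-\theta_1}$ is then bounded by a sum of terms

$$C|a_2|^{-1/2}\,|E'-2s_1\cos\kappa\pm a_2|^{-\theta_1}.$$

The last modulus is that of a monic quartic polynomial in $e^{i\kappa/2}$, so it equals $\prod_{i=1}^4|e^{i\kappa/2}-z_i|$. Since $12\theta_1<1$, Hölder's inequality with exponents $\frac32,12,12,12,12$ bounds the $\kappa$ integral uniformly. Finally, $|a|^{-1/2}$ is integrable in the first component of $\mathbf k_1$. This proves (4.1).

Now decompose each $A_i$ into Littlewood–Paley pieces of degree $O(2^{l_i})$ and supremum $O(2^{-\theta l_i}\|A_i\|_X)$. The three factors play symmetric roles, so we may assume $l_1\ge l_2\ge l_3$. By (4.1), such a term is $O(2^{\theta_2l_2-\theta(l_1+l_2+l_3)})\prod\|A_i\|_X$. This is summable because $\theta_2<2\theta$. ∎

Next we introduce norms for kernels:

$$|h|'=|h|+N^{2\epsilon}\,|h(\mathrm k+\tfrac\pi N,\mathbf k)-h(\mathrm k,\mathbf k)|,\qquad\|f\|_a=\sup_n\langle n\rangle^a|\hat f_n|',$$

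$$\|f\|=\|f\|_{1-\epsilon}+\sup_n\langle n\rangle^{1+\epsilon}|\hat f_{n+2}-\hat f_n|.\tag{4.3}$$

Functions of $x$ are regarded as kernels independent of $k$. The two difference terms serve only to give pointwise information in the bulk. Note that $\hat f_{n+2}-\hat f_n$ are the coefficients of $(e^{-2\pi ix/N}-1)f$. Summing Fourier series, we get

$$|f(x)|'\le CN^\epsilon\|f\|,\qquad|f(x)|\le\frac{C\|f\|}{|\sin(\pi x/N)|},\qquad\Big|\frac1N\sum_{0\le x'<x}f(x')\Big|\le C\|f\|_{1/4}.\tag{4.4}$$

Directly from the definitions,

$$\|f\|_{3/2}\le CN^{1/2+\epsilon}\|f\|,\qquad\|N\nabla f\|_{1/2}\le C\|f\|_{3/2},\qquad\|\delta_{x_i}h\|\le CN^{-\epsilon}|h|'.\tag{4.5}$$

Call a multilinear map $\mathcal T(f^1,\dots,f^l)$, $l\le3$, *regular* if its $n$-th coefficient is a finite sum of terms

$$\sum_{n_1+\dots+n_l=n}\int d\mathrm q\;\mathsf t(p_{n_1},\dots,p_{n_l},\mathrm k,\mathrm q)\big(\hat f^1_{n_1}(\mathrm l_1,\cdot),\dots,\hat f^l_{n_l}(\mathrm l_l,\cdot)\big).$$

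Here $\mathrm q$ is a finite, possibly empty, set of longitudinal momenta. The $\mathrm l_i$ are fixed integer combinations of the arguments of $\mathsf t$. The function $\mathsf t$ takes values in the bounded $l$-linear maps on $X$, and is $3\epsilon$-Hölder on the torus, uniformly in $N$.

Smooth multipliers, transposition, products and $\int dk$ are regular. So are the trilinear maps $M^\pm$ and $\mathcal C$, by Proposition 4.1. Indeed, the longitudinal momenta enter their kernels only through $E$ and smooth factors, and a jointly $C^{\theta_1}$ function is a $\theta/2$-Hölder function of $E$ with values in $X$.

Let $\mathcal T^\circ$ be obtained by setting all the $p$'s to zero in $\mathsf t$ and in the $\mathrm l_i$. This *frozen* map acts pointwise in $x$, and is bounded for the norm $|\cdot|$.

**Proposition 4.2.** *Let $\mathcal T$ be regular and $\Pi=\prod_{i>1}\|f^i\|_{3/2}$.*

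*(a) We have $\|\mathcal T\|_a\le C\|f^1\|_a\Pi$ for $0\le a\le\frac32$. For $l=3$, also $\|\mathcal T\|_{1/4}\le C\|f^1\|_{1-\epsilon}\|f^2\|_{1/2}\|f^3\|_{3/2}$.*

*(b) We have $\|\mathcal T\|\le C\|f^1\|\Pi$.*

*(c) We have $|\mathcal T(x)-\mathcal T^\circ(x)|\le C\rho(x)\|f^1\|\Pi$.*

**Proof.** (a) Each summand is bounded in $|\cdot|'$ by $C\prod|\hat f^i_{n_i}|'$. Now use

$$\sum_{n'}\langle n'\rangle^{-a}\langle n-n'\rangle^{-b}\le C\langle n\rangle^{-s}\qquad\text{for }0\le s\le\min(a,b),\quad s<a+b-1.$$

(b) Compare the summand $(n_1+2,n_2,\dots)$ with the summand $(n_1,n_2,\dots)$. The term containing $\hat f^1_{n_1+2}-\hat f^1_{n_1}$ is estimated as in (a), with $a=1+\epsilon$. The changes of $\mathsf t$ and of the $\mathrm l_i$ gain a factor $N^{-2\epsilon}\le C\langle n\rangle^{-2\epsilon}$ over the bound with $a=1-\epsilon$.

(c) Normalize $\|f^1\|\Pi=1$ and let $h=\mathcal T-\mathcal T^\circ$. Freezing moves each momentum by $O(\sum\langle n_i\rangle)$ lattice steps. Since $\min(1,s)\le s^{1/4}$, it changes a summand by at most

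$$CN^{-\epsilon/2}\prod_i\langle n_i\rangle^{1/4}|\hat f^i_{n_i}|'.$$

Thus $|\hat h_n|\le CN^{-\epsilon/2}$, while $\|h\|\le C$ by (b). Therefore

$$|\sin(\pi x/N)\,h(x)|\le\sum_n|\hat h_{n+2}-\hat h_n|\le C\sum_n\min\big(N^{-\epsilon/2},\langle n\rangle^{-1-\epsilon}\big)\le CN^{-c}.\qquad∎$$

We apply this to the kernels $[\phi]$. Suppose that $r_u=|u(0)-u^{(1)}|+\|U\|$ is small, so that $\|u-u^{(1)}\|_{3/2}\le Cr_u$. Expand an admissible $\phi$ in powers of $u-u^{(1)}$. The coefficients are smooth multipliers growing at most geometrically. Proposition 4.2 and the discrete Leibniz rule give

$$\|[\phi]-\phi(u^{(1)};0,\cdot)\|_{3/2}\le Cr_u,\qquad\|N\nabla[\phi]-\partial_u\phi(u^{(1)})\cdot U\|\le Cr_u\|U\|,\tag{4.6}$$

$$N\nabla[\phi](x)=\partial_u\phi(u(x);0,\cdot)\cdot U(x)+O(\rho(x)\|U\|).\tag{4.7}$$

If $\phi$ vanishes at $p=0$, then $[\phi]=\nabla[\phi/(e^{ip}-1)]$, and the quotient is admissible.

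## 5. Conservation laws

**Proposition 5.1.** *(a) If $W_+=W_-=[Q_u]$, then $M_2=0$ and $M_1=[\mu\,\mathsf m]$, where $\mathsf m$ is admissible and $\mathsf m(u;0,k)$ is even in $k$. Consequently $\mathcal C([Q_u])=\nabla[\phi_1]$, with $\phi_1$ admissible.*

*(b) If $W=W[f]$, then $\int\bar\omega\,\mathcal C\,dk=0$ and*

$$\int\mathcal C\,dk=\nabla\Big(\int\phi_0M_2\,dk+\sum\mathcal T(J,f^2,f^3)\Big)+\sum\mathcal T'(J,\nabla f^2,f^3).\tag{5.1}$$

*Here $\phi_0(p,k)$ is smooth, the sums are finite, $\mathcal T$ and $\mathcal T'$ are regular, and $f^2,f^3\in\{Q,J\}$.*

**Proof.** Let $\bar s=\sum_1^4s_i$. If $\bar s\ne0$, then $|\Omega|\ge2m^2-4d>0$. So $\bar s/\Omega$, read as zero when $\bar s=0$, is smooth. Also $\Omega/(\Omega+i0)=1$ in our integrals, by dominated convergence, because $\Omega\ne0$ for almost all transverse momenta.

(a) Write $Q_i=Q_{u(x)}(k_i)$, so that $\omega_i^{-2}=Q_i(\beta+\mu/\omega_i)$. For each $x$, the numerator in (2.1) is

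$$\mu\,Q_1Q_2Q_3Q_4\,(s_3-s_3\omega_3/\omega_4).$$

Averaging over permutations of $1,2,3$ turns the bracket into $\frac13(\bar s-\Omega/\omega_4)$. The integrand becomes

$$\tfrac13\mu\,Q_1Q_2Q_3Q_4\,(\bar s/\Omega-1/\omega_4).$$

This is smooth, even under reversal of all signs, and even under reversal of all momenta. Hence $M^+=M^-$, and $\mathsf m$ has the stated properties. Finally, $\mathsf m-\mathsf m^T$ vanishes at $p=0$.

(b) By transposition, $\int\bar\omega\,\mathcal C\,dk=\int M_2\,dk$ and $\int\mathcal C\,dk=\int\bar\omega^{-1}M_2\,dk$. After integration over $k$, the measure on $\sum k_i=p$ is symmetric in all four indices. The numerator of $\int M_2\,dk$ is $is_3\omega_3s_4\omega_4(V_3-V_4)$. It is odd under $3\leftrightarrow4$, which proves the first claim.

Since $\bar\omega^{-1}-\omega'^{-1}=(e^{ip}-1)\phi_0$ with $\phi_0$ smooth, it remains to treat $\int\omega'^{-1}M_2\,dk$. Its numerator $is_4s_3\omega_3(V_3-V_4)$ symmetrizes to

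$$\tfrac i{12}\Big(\bar s\sum_ls_l\omega_lV_l-\Omega\sum_ls_lV_l\Big).$$

Its $n$-th coefficient is therefore

$$\frac i3\sum_{s_1,\dots,s_4}\int s_4\Big(\frac{\bar s\,\omega_4}\Omega-1\Big)V_4\,dk_1dk_2dk_3.$$

Insert $W_s=Q+is\omega^{-1}J$. The factor in front of $V_4$ is odd in the signs, so only terms odd in $J$ survive. With $p_i=p_{n_i}$, they have the form

$$\sum_{n_1+n_2+n_3=n}\int b(p,k_1,k_2,k_3)\,\hat J_{n_1}(k_1)\hat f^2_{n_2}(k_2)\hat f^3_{n_3}(k_3)\,dk_1dk_2dk_3,$$

where $b$ is smooth and even under reversal of all its arguments. The substitution $k_i\to p_i-k_i$ changes the sign of the product of the three kernels. We may thus replace $b$ by $\frac12\big(b(p,k_i)-b(p,p_i-k_i)\big)$. This function vanishes at $p=p_2=p_3=0$. It is therefore a combination of $e^{ip}-1$, $e^{ip_2}-1$ and $e^{ip_3}-1$ with smooth coefficients, which gives (5.1). ∎

## 6. The linearized equations

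Let $\mathcal Lw=-\mathcal C'(T_1\omega^{-2})W[w]$. This operator acts on each coefficient $\hat w_n$ separately, by an operator

$$L_pw=a\,w+a'w^T+K_pw,\qquad K_pw(\mathrm k)=\int K(p,\mathrm k,\mathrm q)\,w(\mathrm q)\,d\mathrm q.$$

The first two terms come from varying $W_{s_4}$ in (2.1). By Proposition 4.1, $a$, $a'$ and $K$ are $3\epsilon$-Hölder in the longitudinal momenta, with values in $X$ or in the operators on $X$. Moreover, $K$ is bounded from $X$ to $C^{\theta_1}$. All three are Riemann sums, and they differ by $O(N^{-3\epsilon})$ from their limits. We refer to the limits as the case $N=\infty$, in which $w\in C(\mathbb T;X)$.

At points where $\omega=\omega'$ we have $\mathcal C=i\big((M^+)^T-M^-\big)$ and $W_+[w]=W_-[w]^T=w/\omega$. Write the coefficient of $W_{s_4}$ in (2.1) as $\Sigma(k,s\omega')$. It is even in each component of $k$, and reversing all signs shows that $\Sigma(k,-E)=\Sigma(k,E)^*$. Since $\omega=\omega'$ means $p-\mathrm k=\pm\mathrm k$, we obtain

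$$a'=0,\qquad a=2\omega^{-1}\operatorname{Im}\Sigma(k,\omega)\qquad\text{wherever }\omega=\omega'.\tag{6.1}$$

For $N=\infty$, write $\nu(k)$ for this value of $a$, and $L$ for $L_0$. Reversing all signs and momenta in $M^-$ shows that the principal values cancel in $L$. Only $\bar s=0$ contributes to the delta function. Symmetrizing in $1,2,3$ gives the linearized phonon Boltzmann operator

$$Lw(k)=\int\Delta_q\Delta_{q'}(\omega^2w)(k)\,d\mathsf M_k,\qquad\nu(k)=\omega(k)^2\int d\mathsf M_k,$$

$$d\mathsf M_k=\frac{2\pi T_1^2\,\delta(\Delta_q\Delta_{q'}\omega(k))\,dq\,dq'}{\big(\omega(k)\omega(k+q)\omega(k+q')\omega(k+q+q')\big)^2}.$$

Here $\Delta_q\varphi(k)=\varphi(k+q)-\varphi(k)$, and $\delta$ is the limit of Lorentzians.

The next statement is known [3, 8]. For our $\omega$ it has an elementary proof.

**Proposition 6.1.** *We have $\min\nu>0$ and $\int\psi Lw\,dk=0$. The form $\int\omega^2w^*Lw\,dk$ is nonnegative, and vanishes only when $\omega^2w\in\operatorname{span}(\omega,1)$.*

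**Proof.** The energy defect factorizes:

$$\Delta_q\Delta_{q'}\omega(k)=8\sum_j\sin\frac{q_j}2\,\sin\frac{q_j'}2\,\cos\Big(k_j+\frac{q_j+q_j'}2\Big).$$

For fixed $k$ it takes both signs. As a function of $(k,q,q')$, it takes both signs near each of its zeros, because each summand has local maxima only at the value $8$ and local minima only at $-8$.

If a Lipschitz function takes both signs in a ball, its modulus is below $\varepsilon$ on a subset of measure at least $\varepsilon/C$. Its delta function therefore gives the ball positive mass. Hence the continuous function $\nu$ is positive, and $d\mathsf M_k\,dk$ gives positive mass to every neighbourhood of a zero of the defect.

Put $\varphi=\omega^2w$. By the symmetries of a collision,

$$\int\varphi_1\,Lw\,dk=\frac14\int(\Delta_q\Delta_{q'}\varphi_1)(\Delta_q\Delta_{q'}\varphi)\,d\mathsf M_k\,dk.$$

It remains to find the continuous $\varphi$ for which $\Delta_q\Delta_{q'}\varphi$ vanishes at all zeros of the defect.

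Taking $q$ and $q'$ supported on disjoint sets of coordinates gives $\varphi=\sum\varphi_j(k_j)$. The collisions $(k,-k)\to(k',-k')$ show that the even part of $\varphi$ depends only on $\sum\cos k_j$. By Cauchy's functional equation, the even parts of the $\varphi_j$ are affine in $\cos k_j$, with a common slope. After subtracting a combination of $\omega$ and $1$, we may assume that every $\varphi_j$ is odd.

Any $(k_j,q_j,q'_j)$ has a defect in $[-8,8]$. This can be compensated in another coordinate $i$ by a collision $(k_i,-k_i)\to(k_i',-k_i')$, to which $\varphi_i$ contributes nothing. So all second differences of $\varphi_j$ vanish, and $\varphi_j$ is constant. ∎

Put $\sigma=(\omega-\omega')/g$ and $\chi=T_1^2\bar\omega^{-2}\psi=-\partial_uf_u|_{u^{(1)}}$. We write $h\equiv h'$ if, at each $p$, the difference is $|v|^2\psi\cdot\zeta$ for some $\zeta\in\mathbb C^2$. The matrices $\int|v|^2\psi\otimes\psi\,dk$ and $\int|v|^2\psi\otimes\chi\,dk$ are uniformly positive definite, since $\int|v|^2d\mathrm k=2$ and $\bar\omega$ has a fixed positive variance in $\mathbf k$.

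**Proposition 6.2.** *Let $\lambda$ be small and $N$ large.*

*(a) For each $p=p_n$, the system*

$$v\chi\cdot U+(L_p-i\sigma)w\equiv h,\qquad-\int\psi vw\,dk=j,\qquad\int|v|^2\psi w\,dk=\ell\tag{6.2}$$

*has a unique solution $(U,w)$, and $|U|+|w|\le C(|h|+|j|+|\ell|/g)$.*

*(b) At $p=0$, the system $L_0w\equiv h$, $\int v^2\psi w\,dk=\ell$ has a unique solution, and $|w|\le C(|h|+|\ell|)$. This holds also for $N=\infty$.*

**Proof.** Let $\mathcal Dw=(a-i\sigma)w+a'w^T$. Since $\sigma$ is real and independent of $\mathbf k$,

$$\|(\nu-i\sigma)^{-1}\|_X\le C/(1+|\sigma|).$$

By (6.1) and uniform continuity, $(\|a-\nu\|_X+\|a'\|_X)/(1+|\sigma|)$ tends uniformly to zero as $g\to0$ and $N\to\infty$. As $\sigma^T=-\sigma$, this gives

$$\mathcal D=(1+o(1))(\nu-i\sigma),\tag{6.3}$$

with $o(1)$ in operator norm. So $\mathcal D$ is invertible, and $K_p$ is compact. With $\zeta$ counted among the unknowns, both systems are Fredholm of index zero. It suffices to prove the bounds.

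In (a), subtracting from $w$ a combination of the components of $v^*\psi$ reduces us to $j=0$. This changes $h$ only by $O(|j|)$, because $\sigma v^*\psi\equiv0$. Subtracting a combination of the components of $\psi$ reduces us to $\ell=0$, and changes $h$ by $O(|\ell|/g)$. The two steps do not interfere, since $v^T=-v$.

We now argue by collective compactness, in the manner of [10]. If the bound fails, there is a sequence with $g\to0$, $N\to\infty$, $|U|+|w|=1$ and $|h|\to0$. Integrating the equation against $\psi$ gives

$$|\zeta|\le C\Big(|h|+\Big|\int\psi L_pw\,dk\Big|\Big).\tag{6.4}$$

Thus $R=|v|^2\psi\cdot\zeta-v\chi\cdot U-K_pw$ stays in a compact subset of $C(\mathbb T;X)$. Pass to a subsequence along which $U$, $\zeta$ and $R$ converge. Since $\mathcal Dw=h+R$, (6.3) gives

$$w=\frac{R+o(1)}{\nu-i\xi\sin(\mathrm k-p/2)},\qquad\xi=\frac{4\sin(p/2)}g,\quad|p|\le\pi.\tag{6.5}$$

Suppose first that $|\xi|\to\infty$. Then $\int\|w(\mathrm k)\|_X\,d\mathrm k\to0$. Hence $K_pw\to0$ and, by (6.4), $\zeta\to0$. Integrate the equation against $v^*\psi$. The term with $\sigma$ drops out because $\ell=0$, and we get $U\to0$. So $R\to0$ and $|w|\to0$, a contradiction.

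Otherwise we may assume that $\xi$ converges. Then $p\to0$, and by (6.5) $w$ converges uniformly to an element of $C(\mathbb T;X)$. By (6.4) and Proposition 6.1, $\zeta\to0$. The limit satisfies

$$v\chi\cdot U+Lw-i\xi\sin\mathrm k\;w=0,\qquad j=\ell=0.$$

Integrate against $\omega^2w^*$ and take the real part. The first term vanishes because $j=0$, so $\int\omega^2w^*Lw\,dk=0$. Proposition 6.1 and $\ell=0$ give $w=0$, and then $U=0$. This is again a contradiction.

The last argument, with $U=0$ and $\xi=0$, proves (b). ∎

Let $\mathsf w_0$ be the pair of solutions in (b) for $N=\infty$, $h=-v\chi$ and $\ell=0$. Integration against $\psi$ shows that $L\mathsf w_0=-v\chi$ exactly. By Proposition 6.1,

$$D_0:=-\int\psi v\otimes\mathsf w_0\,dk=T_1^{-2}\int\omega^2L\mathsf w_0\otimes\mathsf w_0\,dk$$

is positive definite. It does not depend on $T_1$, since both $L$ and $\chi$ are proportional to $T_1^2$.

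The identity $\nu\mathsf w_0=-v\chi-K_0\mathsf w_0$ shows that $\mathsf w_0$ is $3\epsilon$-Hölder in $\mathrm k$. It therefore solves the system at finite $N$ up to $O(N^{-3\epsilon})$. By (b), any solution of (6.2) at $p=0$ satisfies

$$|w-\mathsf w_0\cdot U|+|j-D_0U|\le C\big(|h|+|\ell|+N^{-3\epsilon}|U|\big).\tag{6.6}$$

We now include the baths. Consider $Z=(U,w,\eta_1,\eta_2)$, where $U$ has mean zero, $\int|v|^2\psi w\,dk=0$ and $\eta_i\in\mathbb C^2$. Put

$$\|Z\|=\|U\|+\|w\|+|\eta_1|+|\eta_2|,\qquad S=T_1^2\int(1,\omega^{-1})\otimes(1,\omega^{-1})\,dk.$$

The matrix $S$ is uniformly positive definite. For a function $h(x)$, let $\nabla^{-1}h$ be the primitive of $h-\hat h_0$ with mean zero, and let $\|h\|_\#=N|\hat h_0|+\|\nabla^{-1}h\|$. Then

$$\|\nabla h\|_\#\le C\|h\|,\qquad\|h/N\|_\#\le C\|h\|_{1/4},\qquad\|\delta_{x_i}\|_\#\le C.\tag{6.7}$$

**Proposition 6.3.** *For $N\ge N_0(\lambda)$ and $j=-\int\psi vw\,dk$, the system*

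$$v\chi\cdot U+(\mathcal L-i\sigma)w\equiv h,\qquad\nabla j-\sum_i\delta_{x_i}S\eta_i=h',\qquad\frac1N\sum_{0\le x<N}U(x)=h''\tag{6.8}$$

*has a unique solution $Z$, and $\|Z\|\le C(\|h\|+\|h'\|_\#+|h''|)$.*

**Proof.** First prescribe $j$, and solve (6.2) with $\ell=0$ at each $p_n$. We claim that

$$\|U\|+\|w\|\le C(\|h\|+\|j\|).\tag{6.9}$$

The operator $\mathcal D$ acts on $(w,w^T)$ by a $2\times2$ matrix whose inverse is uniformly bounded. This inverse is $3\epsilon$-Hölder in $\mathrm k$ with constant $C_\lambda$, and so is $R$, with constant $C_\lambda(|\hat h_n|+|\hat j_n|)$. Hence $\hat w_n=\mathcal D^{-1}(\hat h_n+R)$ satisfies $|\hat w_n|'\le C(|\hat h_n|'+|\hat j_n|)$.

Next, the solution at $p_{n+2}$ also solves the system at $p_n$, with its data changed by at most

$$C_\lambda N^{-3\epsilon}\big(|\hat h_{n+2}|+|\hat j_{n+2}|\big)+CN^{-2\epsilon}|\hat w_{n+2}|'.$$

The second term comes from $a'w^T$ and affects only $h$. Applying Proposition 6.2(a) to the difference of the two solutions proves (6.9).

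Let $1_+$ be the indicator of $0<x\le N$, and $1_-=1-1_+$. Then $\|1_\pm\|\le C$. The general solution of the second equation in (6.8) is

$$j=\nabla^{-1}(h'-2N\hat h'_0\delta_N)+j_+1_++j_-1_-,$$

$$S\eta_1=j_+-j_-,\qquad S\eta_2=j_--j_+-2N\hat h'_0.$$

We must choose $j_\pm\in\mathbb C^2$ so that $U$ has averages $h''$ and $-h''$ on the two halves of the cylinder.

Consider the contribution of $j_\pm$ alone, with $h=0$ and $|j_\pm|\le1$. Freeze (6.2) by Proposition 4.2(c). This is allowed also for the term in $\zeta$, since integration against $\psi$ gives $\|\zeta\|\le C_\lambda$. By (6.6), $j(x)=D_0U(x)+O(\rho(x))$. The mean of $\rho$ off the baths is $O(N^{-c})$, and $U=O(N^\epsilon)$ on them. So the two averages of $U$ are $D_0^{-1}j_\pm+O(N^{-c})$. The $4\times4$ matrix that determines $j_\pm$ therefore has a bounded inverse, and (4.4) and (6.9) finish the proof. ∎

## 7. Proof of the Theorem

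**The fixed point problem.** Let $\Lambda=gN\gamma=gN^\alpha$. Given $Z$, define $u$ by $N\nabla u=U$ and $u(0)=u^{(1)}+\eta_1/\Lambda$, and define $f$ by (3.1). Since $\int|v|^2\psi\otimes\psi\,dk$ is invertible, (2.3) is equivalent to

$$-N\mathcal E\equiv0,\qquad-gN\int\psi\,\mathcal E\,dk=0,\qquad u(N)-\eta_2/\Lambda=u^{(2)}.\tag{7.1}$$

The last equation merely defines $\eta_2$.

Put $P_u(k)=\omega^2Q_u-g\mu\,\mathsf m(u;0,k)$, so that $P_{(\beta,0)}=1/\beta$. When the last equation holds,

$$gN(\mathsf C-\Gamma P-P\Gamma)=B+B^T,\qquad B=\sum_i\delta_{x_i}B_i,\qquad B_i=\Lambda\big(P_{u(x_i)-\eta_i/\Lambda}-P(x_i,\cdot)\big).$$

We use this expression in $\mathcal B$ for every $Z$. Then $T_2$ occurs only on the right of the last equation.

We claim that (7.1) is the system (6.8) with

$$(h,h',h'')=(0,0,u^{(2)}-u^{(1)})+\mathcal R(Z),$$

where $\mathcal R$ is analytic and, in the norm of the data in Proposition 6.3,

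$$\|\mathcal R(Z)\|\le C\varepsilon\|Z\|,\qquad\varepsilon=g+N^{-c}+\|U\|+\|w\|+\frac{|\eta_1|+|\eta_2|}\Lambda,\tag{7.2}$$

provided that $\varepsilon$ is small. Analyticity is clear. In the third equation the remainder is $(\eta_2-\eta_1)/\Lambda$, which satisfies (7.2). We check the other terms in turn, using $O(\cdot)$ for bounds in $\|\cdot\|$.

*Transport.* By (4.6),

$$Nv\nabla f=-v\chi\cdot U+i\sigma w+O(\varepsilon\|Z\|).$$

Its contribution to the second equation is exactly $\nabla j$.

*Collisions.* Since $f_u/\bar\omega-Q_u$ vanishes at $p=0$,

$$\tilde W:=gN(W-[Q_u])=W[w]+gN\nabla[\phi_2]=O(\|Z\|),\tag{7.3}$$

with $\phi_2$ admissible. By (4.5), $\|W-[Q_u]\|_{3/2}\le N^{-c}$. Expand the cubic map $\mathcal C$ around $[Q_u]$, and use Propositions 5.1(a) and 4.2(b):

$$gN\mathcal C(W)=gN\nabla[\phi_1]+\mathcal C'([Q_u])\tilde W+O(N^{-c}\|Z\|).\tag{7.4}$$

By (4.6), this equals $-\mathcal Lw+O(\varepsilon\|Z\|)$.

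For the second equation, note that $gNJ=(w-w^T)/2i$. Also $M_2$ vanishes at $[Q_u]$, so every term of $gNM_2$ contains a factor $\tilde W$. Propositions 5.1(b) and 4.2, with (4.5), give

$$g^2N\int\psi\,\mathcal C\,dk=g\,\big(0,\ \nabla\vartheta+\vartheta'/N\big),\qquad\|\vartheta\|+\|\vartheta'\|_{1/4}\le C\|Z\|.\tag{7.5}$$

By (6.7), the norm $\|\cdot\|_\#$ of this term is at most $Cg\|Z\|$.

*Baths.* By (4.4) and (4.5), $gNJ\Gamma$ and its transpose are $O(\gamma\|Z\|)$. The definition of $P$, Proposition 5.1(a) and (7.3) then give

$$gN(P-[P_u])=O(\|Z\|).\tag{7.6}$$

Now $\gamma N^\epsilon\le N^{-c}$, and $-\partial_uP_u=T_1^2(1,\omega^{-1})+O(\varepsilon)$ between $u(x_i)$ and $u(x_i)-\eta_i/\Lambda$. Using (4.4), we obtain

$$\big|B_i-T_1^2(1,\omega^{-1})\cdot\eta_i\big|'\le C\varepsilon\|Z\|.$$

By (4.5), $B=O(N^{-\epsilon}\|Z\|)$. Hence $N\mathcal B=O(N^{-c}\|Z\|)$, and the baths are negligible in the first equation.

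In the second equation, the antisymmetric part of $\mathcal B$ drops out. Since $\psi/\bar\omega-(1,\omega^{-1})$ vanishes at $p=0$,

$$gN\int\psi\,\mathcal B\,dk=\int\frac\psi{\bar\omega}B\,dk=\sum_i\delta_{x_i}\int(1,\omega^{-1})B_i\,dk+\nabla\,O(N^{-\epsilon}\|Z\|).\tag{7.7}$$

This differs from $\sum\delta_{x_i}S\eta_i$ by at most $C\varepsilon\|Z\|$ in $\|\cdot\|_\#$. The bound (7.2) is proved.

**Proof of (a).** By (7.2) and Cauchy's estimate, $\mathcal R$ has Lipschitz constant $C(g+N^{-c}+r_1)$ on a small ball $\|Z\|\le r_1$. Choose $r_1$ and $\lambda_0$ small, and then $\tau_0$. Proposition 6.3 turns (7.1) into a fixed point problem for a contraction of this ball. Its solution satisfies $\|Z\|\le C\tau$.

The norm estimates in this argument remain true if both difference terms are deleted from the norms. Freezing was used only to invert a fixed $4\times4$ matrix, which does not depend on the choice of norm. In the weaker norms, a solution obeying (3.2) has $\varepsilon\le g+N^{-c}+C(r+\tau)$. For small $r$, (7.2) gives $\|Z\|\le C\tau+\frac12\|Z\|$. The solution thus lies in the ball where the map is a contraction, and is unique.

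Complex conjugation of $u,Q,J$ in position space preserves (2.2), (3.1) and (3.2). So the solution is real.

**Proof of (b).** Write $\simeq$ for equality at $x$ up to $O(\tau\rho(x))$ in the norm $|\cdot|$. By (4.4), any kernel of norm $O(N^{-c}\tau)$ is $\simeq0$. In particular $N\mathcal B\simeq0$. Also $\sigma w\simeq0$ by Proposition 4.2(c), since $\sigma$ vanishes at $p=0$. Freezing the equation $N\mathcal E=0$ with the help of (4.7), (7.3) and (7.4), we find

$$L^uw\simeq\big(v\,\partial_uf_u+g\,\mathsf h(u)\big)\cdot U,\qquad\int v^2\psi w\,dk\simeq0.\tag{7.8}$$

Here $u=u(x)$, everything is evaluated at $p=0$, and

$$L^uw=-(\mathcal C^\circ)'(Q_u)\,W^\circ[w],\qquad\mathsf h(u)=\partial_u\phi_1+(\mathcal C^\circ)'(Q_u)\,\partial_u\phi_2.$$

The operator $L^u$ is analytic in $u$ and equals $L_0$ at $u^{(1)}$. Like $L_0$, it is a multiplier plus an integral operator, with the same Hölder bounds. So Proposition 6.2(b) holds for $L^u$ when $u$ is near $u^{(1)}$.

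For $N=\infty$, define $\mathsf w(u)$ and $D_\lambda(u)$ by

$$L^u\mathsf w\equiv v\,\partial_uf_u+g\,\mathsf h(u),\qquad\int v^2\psi\otimes\mathsf w\,dk=0,\qquad D_\lambda(u)=-\int\psi v\otimes\mathsf w\,dk.$$

The argument that gave (6.6), applied to (7.8), yields

$$w\simeq\mathsf w(u)\cdot U,\qquad j\simeq D_\lambda(u)\,U.\tag{7.9}$$

At $\mu=0$ we have $L^u=(\beta T_1)^{-2}L$ and $\partial_uf_u=-(\beta T_1)^{-2}\chi$. The two factors cancel, so $D_\lambda(u)=D_0+O(g+|\mu|)$. This proves (b).

**Proof of (c).** Integrating (2.3) against $\bar\omega$ and using Proposition 5.1(b) gives

$$\nabla\mathcal J=\gamma\sum_i\delta_{x_i}\,(T_i-T(x_i)).$$

So $\mathcal J$ is constant between the baths.

Every term of $\vartheta$ in (7.5) has a factor $w$ or $\tilde W$. Freezing and (7.9) therefore give $|\vartheta(x)|\le C(|U(x)|+\tau\rho(x))$. Sum the second equation of (7.1) over $x$, using (7.5), (7.7) and (4.4). For $0<x<N$ we get

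$$j(x)=\text{const}+O\big(g|U(x)|+g\tau+\tau\rho(x)\big).$$

The constant is $O(\tau)$, as we see by taking $x=\lfloor N/2\rfloor$ in (4.4).

Let $\mu_*=\max_{0\le x\le N}|\mu(x)|$, which is $O(\tau)$. Comparison with (7.9) gives first $|U(x)|\le C\tau(1+\rho(x))$, and then

$$U(x)=\text{const}+O\big(\tau(g+\mu_*+\rho(x))\big).$$

Since $u(x_i)=u^{(i)}+O(\tau N^{-c})$ and $U(0)=O(\tau N^\epsilon)$, summing over $0\le x<N$ shows that this constant may be taken to be $(\beta_2-\beta_1,0)$. Partial sums then give $\mu_*\le C\tau(g+\mu_*+N^{-c})$, so $\mu_*\le C\tau(g+N^{-c})$. We conclude that

$$U(x)=(\beta_2-\beta_1,0)+O\big(\tau(g+\rho(x))\big),\tag{7.10}$$

$$u(x)=u^{(1)}+\frac xN\big(u^{(2)}-u^{(1)}\big)+O\Big(\tau g\frac xN+\tau N^{-c}\Big).\tag{7.11}$$

Finally, (7.6) gives

$$T(x)=\int P_{u(x)}\,dk+\frac{t(x)}{gN},\qquad\|t\|\le C\tau.$$

The integral is analytic in $u$ and equals $1/\beta$ at $\mu=0$. Also $t(x)=O(\tau N^\epsilon)$ by (4.4), and $g^{-1}\nabla t\simeq0$ by Proposition 4.2(c). Thus (7.11) gives (3.4), and (7.10) gives

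$$N\nabla T(x)=-T(x)^2(\beta_2-\beta_1)+O\big(\tau(g+\rho(x))\big).$$

By (7.9) and (7.10), $gN\mathcal J=(D_0)_{11}(\beta_2-\beta_1)+O(\tau(g+\rho(x)))$. Eliminating $\beta_2-\beta_1$ between the last two relations proves (3.3). ∎
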